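\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
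\newcommand{\epar}{\mathbf{e}_\parallel}
\newcommand{\Epar}{E_\parallel}
\newcommand{\vpar}{v_\parallel}
\newcommand{\vperp}{\mathbf{v}_\perp}
\newcommand{\wperp}{w_\perp}
\newcommand{\UE}{\mathbf{U}_{\mathbf{E}\times\mathbf{B}}}
\newcommand{\Ucurv}{\mathbf{U}_{\rm curv}}
\newcommand{\Ugrad}{\mathbf{U}_{\nabla B\times\mathbf{B}}}
\newcommand{\Urot}{\mathbf{U}_{\rm curl}}
\newcommand{\Ut}{\mathbf{U}_{\partial_t}}
\newcommand{\Zgc}{\mathbf{Z}_{\rm gc}^\eps}
\newcommand{\vgc}{v_{\rm gc}^\eps}
\newcommand{\wgc}{w_{\rm gc}^\eps}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title[Second-order guiding-center asymptotics]{Second-order asymptotics of the
strongly magnetized Vlasov equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the second-order guiding-center approximation of Filbet
and Rodrigues for the three dimensional Vlasov equation with a strong, unsteady,
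inhomogeneous external magnetic field. All drifts are obtained at once as the
divergence of a skew-symmetric matrix, and a scaling argument replaces the
tracking of velocity weights. Under the same assumptions on the fields we get a
smaller error bound, which is finite for Maxwellian data. We also show that the
original statement needs a convention for negative values of the corrected
perpendicular energy, without which it fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a magnetically confined plasma, a charged particle turns many times around a
field line before it feels any variation of the fields. Resolving this rotation
in a six-dimensional phase space is expensive, so one usually works with a
five-dimensional model that follows the center of the rotation, the parallel
velocity and the perpendicular energy. When the magnetic field has size $1/\eps$,
the drifts across field lines have size $\eps$. Justifying them requires an error
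estimate of higher order.

The formal theory is classical; see \cite{Northrop,Littlejohn}. On the rigorous
side, \cite{Possanner} bounds the error of variational averaging, and
\cite{BostanA} obtains first-order corrections for stationary magnetic fields by
averaging the kinetic equation. Recently \cite{BG} recovered the perpendicular
drifts of one particle by repeated integrations by parts, for a static
$\mathcal{C}^2$ magnetic field, with no electric field and no convergence rate.

We are concerned here with the main theorem of Filbet and Rodrigues
\cite[Theorem~2.4]{FR}. It allows time-dependent fields in any geometry and
unprepared data with unbounded velocities, and it bounds by $\cO(\eps^2)$ the
error on all five slow variables. Its proof, the only one we know, expands the
slow equations in powers of the perpendicular velocity, treats in turn the
linear, quadratic, cubic and quartic terms, and reduces what remains by trace
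identities involving second derivatives of the field direction.

Our proof never writes out these expansions. It rests on three observations.
\begin{enumerate}
\item The first-order part of the asymptotic vector field is the divergence of a
skew-symmetric $5\times5$ matrix. This matrix can be read from the terms of the
slow variables that are linear in the perpendicular velocity.
\item The remaining first-order error has zero gyro-average. One integration by
parts removes it, and its expression is not needed.
\item A rescaling of time reduces the estimate to particles of speed at most one.
\end{enumerate}
The first observation is the main one. It has a well-known analogue in
oceanography, where the mean drift induced by incompressible waves is written
through a skew-symmetric tensor \cite{ML,Griffies}; exchanging gyro-averages with
derivatives is also a basic tool in \cite{BostanA,BostanB}. The second is the
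standard step of averaging theory \cite{SVM}. From \cite{FR} we take the slow
variables, the asymptotic model, the strategy of comparing characteristics, and
the remark that corrections with zero mean may be substituted in the leading
terms. No result from these works is assumed.

One point of the original statement has to be amended. The corrected
perpendicular energy may be slightly negative, a case that \cite{FR} does not
discuss. If the asymptotic vector field is continued there by its polynomial
formula, characteristics may blow up and the stated estimate is false. We prove
the estimate for all data and all times when the field is continued as a constant
in the energy variable. For the polynomial continuation we prove it when the data
avoid an explicit set, and for all data when test functions are bounded.

\section{Definitions and main results}

We study the equation
\begin{equation}\label{eq:vlasov}
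\partial_t f^\eps+\Div_\bx(f^\eps\,\bv)
+\Div_\bv\Big(f^\eps\Big(\frac{\bv\wedge\bB(t,\bx)}{\eps}+\bE(t,\bx)\Big)\Big)=0
\end{equation}
on $\R_+\times\R^3\times\R^3$, whose characteristics solve
\begin{equation}\label{eq:xv}
\frac{\dd\bx}{\dd t}=\bv,\qquad
\frac{\dd\bv}{\dd t}=\frac{\bv\wedge\bB(t,\bx)}{\eps}+\bE(t,\bx).
\end{equation}
The magnetic field is written $\bB=B\,\epar$, with $0<B<\infty$ and
$\|\epar\|=1$. As in \cite{FR}, we assume that, on $\R_+\times\R^3$,
\begin{equation}\label{eq:hyp}
\bE\in W^{2,\infty},\qquad 1/B\in W^{2,\infty},\qquad \epar\in W^{3,\infty}.
\end{equation}
The letter $C$ denotes a polynomial with nonnegative coefficients in these three
norms, which may change from line to line. From now on $\cO(a)$ is a quantity
bounded by $Ca$.

\subsection{From characteristics to densities}

The magnetic force does no work, so solutions to \eqref{eq:xv} starting from
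$(\bx_0,\bv_0)$ are global and satisfy
\begin{equation}\label{eq:R}
\sup_{[0,t]}\|\bv\|\leq R(t,\bv_0):=1+\|\bv_0\|+t\,\|\bE\|_{L^\infty}.
\end{equation}
Following \cite{FR}, by the solution to a continuity equation such as
\eqref{eq:vlasov} we mean the push-forward of its initial datum along
characteristics. Characteristics that have blown up, if any, no longer
contribute. Errors are measured by
\[
\|\mu\|_{\dot W^{-1,1}}=\sup_{\|\nabla\varphi\|_{L^\infty}\leq1}\int\varphi\,\dd\mu .
\]
We write $\|\mu\|_{W^{-1,1}}$ when the supremum is also restricted to
$\|\varphi\|_{L^\infty}\leq1$.

\subsection{Slow variables and second-order asymptotics}

Set $\bJ\ba=\ba\wedge\epar$. Then $\bJ$ is skew-symmetric and $\bP=-\bJ^2$ is the
orthogonal projector on $\epar^\perp$. Let $\bS$ be the symmetric part of
$\dd_\bx\epar$, and
\[
\vpar=\bv\cdot\epar,\qquad \vperp=\bP\bv,\qquad
\wperp=\tfrac12\|\vperp\|^2,\qquad \Epar=\bE\cdot\epar .
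\]
The drifts are built from
\begin{gather*}
\UE=\frac{\bJ\bE}{B},\qquad
\Ugrad=\bJ\,\nabla_\bx\frac1B,\qquad
\Urot=\frac{\epar\cdot\Curl_\bx\epar}{B}\,\epar,\\
\Ucurv=-\frac{\bJ}{B}\,(\dd_\bx\epar\,\epar),\qquad
\Ut=-\frac{\bJ}{B}\,\partial_t\epar,\qquad
\Sig(t,\bx,v)=\Ut+v\,\Ucurv .
\end{gather*}
The guiding-center variables of \cite{FR} are the functions of $(t,\bx,\bv)$
\[
\Zgc=(\bx_{\rm gc}^\eps,\vgc,\wgc)=\bZ_0+\eps\,\bZ_1,\qquad
\bZ_0=(\bx,\vpar,\wperp),\qquad \bZ_1=(\brho,v_1,w_1),
\]
where, with $\Sig$ evaluated at $(t,\bx,\vpar)$,
\begin{equation}\label{eq:Z1}
\brho=\frac{\bJ\vperp}{B},\qquad
v_1=\vperp\cdot\Sig+\frac{\bJ\vperp\cdot\bS\vperp}{2B},\qquad
w_1=-\vperp\cdot\UE-\vpar\,v_1 .
\end{equation}
On the reduced phase space, with variable $\bZ=(\by,v,w)$, the asymptotic vector
field is $\cV^\eps=\cV_0+\eps\cV_1$, where
\begin{equation}\label{eq:V}
\cV_0=\begin{pmatrix}
v\,\epar\\ \Epar+w\Div_\bx\epar\\ -v\,w\Div_\bx\epar
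\end{pmatrix},\qquad
\cV_1=\begin{pmatrix}
\UE+v\,\Sig+w\,(\Urot+\Ugrad)\\
\Sig\cdot\bE+w\Div_\bx\Sig\\
-w\,\big[\Ucurv\cdot\bE+\Div_\bx(\UE+v\,\Sig)\big]
\end{pmatrix},
\end{equation}
all fields being evaluated at $(t,\by)$, and $\Sig$ at $(t,\by,v)$.

The physical half-space $\{w\geq0\}$ is invariant under $\cV^\eps$. However $\wgc$
is negative when $\vperp$ is a small positive multiple of a nonzero
$\UE+\vpar\Sig$, so the model must also be defined for $w<0$. One may keep the
formulas \eqref{eq:V} there, or use
\[
\cV^\eps_+(t,\by,v,w)=\cV^\eps(t,\by,v,w_+),\qquad w_+=\max(w,0).
\]
Throughout, $\cV$ stands for either $\cV^\eps_+$ or $\cV^\eps$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:hyp}. There is a constant $C$, polynomial in the norms in
\eqref{eq:hyp}, with the following property. Let $\eps>0$, let $f^\eps$ solve
\eqref{eq:vlasov} with initial datum a nonnegative density $f_0$, let
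$F^\eps(t)=\Zgc(t,\cdot)_*f^\eps(t)$, and let $G^\eps$ solve
\[
\partial_tG^\eps+\Div_\bZ(\cV\,G^\eps)=0,\qquad G^\eps(0)=F^\eps(0).
\]
{\bf (i)} If $\cV=\cV^\eps_+$, then for every $t\geq0$
\begin{equation}\label{eq:main}
\|F^\eps(t)-G^\eps(t)\|_{\dot W^{-1,1}}\leq
C\,\eps^2\,e^{Ct(t+\eps)}\int_{\R^6}e^{Ct\|\bv\|}\,(1+\|\bv\|^4)\,f_0\,\dd\bx\,\dd\bv .
\end{equation}
{\bf (ii)} If $\cV=\cV^\eps$, then \eqref{eq:main} holds at every time $t$ such
that $f_0$ vanishes almost everywhere on
\begin{equation}\label{eq:bad}
\big\{(\bx,\bv)\ ;\ \wgc(0,\bx,\bv)<0\ \text{ and }\
C\,\eps^2R(t,\bv)^2\,e^{C\,t\,R(t,\bv)}\geq1\big\}.
\end{equation}
With $W^{-1,1}$ in place of $\dot W^{-1,1}$, it holds for every $f_0$ and every
$t\geq0$.
\end{theorem}

\subsection{Further comments}

The bound stated in \cite[Theorem~2.4]{FR} is
\begin{equation}\label{eq:FR}
\|F^\eps(t)-G^\eps(t)\|_{\dot W^{-1,1}}\leq
C\,\eps^2\,e^{Ct^4(1+\eps t)}\int_{\R^6}
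e^{Ct\|\bv\|^3(1+\eps\|\bv\|)}\,(1+\|\bv\|^4)\,f_0\,\dd\bx\,\dd\bv .
\end{equation}
For $\eps\leq1$ it follows from \eqref{eq:main}, with a larger constant that is
still polynomial, since
\[
Ct(t+\eps)+Ct\|\bv\|\leq Ct^2+2Ct+Ct\|\bv\|^3
\leq2+(C^2+16C^4)\,t^4+Ct\|\bv\|^3 .
\]
For Maxwellian data and $t>0$, the right-hand side of \eqref{eq:FR} is infinite
whereas that of \eqref{eq:main} is finite.

The condition in (ii) holds at all times if $G^\eps(0)$ is carried by
$\{w\geq0\}$. For data with bounded velocities, it holds on any bounded time
interval once $\eps$ is small. Appendix~\ref{s:app} shows that it cannot be
dropped, even for the weaker bound \eqref{eq:FR}, and that \eqref{eq:FR} does
require $\eps$ to be bounded.

\section{General three-dimensional case}

\subsection{Gyro-averages and slow variables}

Along \eqref{eq:xv}, functions of $(t,\bx,\bv)$ are differentiated according to
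\[
\frac{\dd}{\dd t}=D+\frac1\eps L,\qquad
D=\partial_t+\bv\cdot\nabla_\bx+\bE\cdot\nabla_\bv,\qquad
L=B\,(\bJ\bv)\cdot\nabla_\bv .
\]
The operator $L/B$ generates the rotations
$e^{\theta\bJ}=\mathrm{Id}+\sin\theta\,\bJ+(1-\cos\theta)\,\bJ^2$ about $\epar$,
so $L\bZ_0=0$. The gyro-average
\[
\avg{g}=\frac1{2\pi}\int_0^{2\pi}g(t,\bx,e^{\theta\bJ}\bv)\,\dd\theta
\]
depends only on $(t,\bZ_0)$, and we regard it as a function of $(t,\bZ)$,
$w\geq0$. Functions of $(t,\bZ_0)$ factor out of averages, functions that are odd
in $\vperp$ have zero average, and
\begin{equation}\label{eq:avg}
\avg{Lg}=0,\qquad \avg{\vperp\otimes\vperp}=w\,\bP,\qquad
\int_{\R^3}g\,\dd\bv=2\pi\int_{\R\times\R_+}\avg{g}\,\dd v\,\dd w ,
\end{equation}
the last identity being integration in cylindrical coordinates. Applying $D$ to
$\frac12\vpar^2+\wperp=\frac12\|\bv\|^2$ gives
\begin{equation}\label{eq:energy}
D\wperp=\bE\cdot\bv-\vpar\,D\vpar .
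\end{equation}

We need two properties of the correction $\bZ_1$.

\begin{lemma}\label{l:slow}
One has $\avg{\bZ_1}=0$ and $D\bZ_0+L\bZ_1=\cV_0(t,\bZ_0)$.
\end{lemma}

\begin{proof}
Apart from factors depending on $(t,\bZ_0)$, each term in \eqref{eq:Z1} is linear
in $\vperp$ or equal to $\bJ\vperp\cdot\bS\vperp$. The latter changes sign under
the quarter turn $\vperp\mapsto\bJ\vperp$. Hence $\avg{\bZ_1}=0$.

Since $L\vperp=B\,\bJ\vperp$, we have $D\bx+L\brho=\bv-\vperp=\vpar\epar$. Next
set $\ba=\partial_t\epar+\vpar\,\dd_\bx\epar\,\epar$, so that $\Sig=-\bJ\ba/B$.
Derivatives of $\epar$ are orthogonal to $\epar$, so
\begin{align*}
D\vpar&=\Epar+\vperp\cdot\ba+\vperp\cdot\bS\vperp,\\
Lv_1&=-\vperp\cdot\ba
+\tfrac12\big(\bJ\vperp\cdot\bS\bJ\vperp-\vperp\cdot\bS\vperp\big).
\end{align*}
Computing the trace of $\bS$ in the orthogonal frame $(\vperp,\bJ\vperp,\epar)$,
where $\epar\cdot\bS\epar=0$, we find
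\[
D\vpar+Lv_1
=\Epar+\tfrac12\big(\bJ\vperp\cdot\bS\bJ\vperp+\vperp\cdot\bS\vperp\big)
=\Epar+\wperp\Div_\bx\epar .
\]
Finally $L(\vperp\cdot\UE)=\vperp\cdot\bE$, so by \eqref{eq:energy}
\[
D\wperp+Lw_1=\vpar\Epar-\vpar\,(D\vpar+Lv_1)=-\vpar\wperp\Div_\bx\epar .\qedhere
\]
\end{proof}

Thus, along \eqref{eq:xv},
\begin{equation}\label{eq:exact}
\frac{\dd\Zgc}{\dd t}=\cV_0(t,\bZ_0)+\eps\,D\bZ_1 .
\end{equation}

\subsection{Identification of the drifts}

We now find the average of $D\bZ_1$ without computing $D\bZ_1$. The divergence of
a matrix is taken row by row, and $(\ba\otimes\mathbf{b})_{ij}=a_ib_j$.

\begin{proposition}\label{p:drift}
One has $\avg{D\bZ_1}=\cV_1$.
\end{proposition}

\begin{proof}
Let $\varphi(t,\bZ)$ be a test function supported in $\{t>0,\ w>0\}$. The vector
field $D$ is divergence-free in $(t,\bx,\bv)$, so
\[
\int\varphi(t,\bZ_0)\,D\bZ_1\,\dd t\,\dd\bx\,\dd\bv
=-\int\bZ_1\,\big(\partial_t\varphi(t,\bZ_0)
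+D\bZ_0\cdot\nabla_\bZ\varphi(t,\bZ_0)\big)\,\dd t\,\dd\bx\,\dd\bv .
\]
By \eqref{eq:avg} and $\avg{\bZ_1}=0$, this says that, as distributions,
\begin{equation}\label{eq:div}
\avg{D\bZ_1}=\Div_\bZ\bA,\qquad\text{where}\quad \bA=\avg{\bZ_1\otimes D\bZ_0}.
\end{equation}
By Lemma~\ref{l:slow}, $\bA=-\avg{\bZ_1\otimes L\bZ_1}$. Therefore
$\bA+\bA^*=-\avg{L(\bZ_1\otimes\bZ_1)}=0$, that is, $\bA$ is skew-symmetric. It
is enough to compute its first three columns and the entry $\bA_{45}$.

Since $D\bx=\vpar\epar+\vperp$, these columns form $\avg{\bZ_1\otimes\vperp}$. By
parity only the terms of \eqref{eq:Z1} that are linear in $\vperp$ contribute. As
$\Sig$ and $\UE$ are orthogonal to $\epar$, \eqref{eq:avg} gives
\[
\avg{\brho\otimes\vperp}=w\,\frac{\bJ}{B},\qquad
\avg{v_1\vperp}=w\,\Sig,\qquad
\avg{w_1\vperp}=-w\,(\UE+v\,\Sig).
\]
Then, by \eqref{eq:energy},
$\bA_{45}=\avg{v_1D\wperp}=\bE\cdot\avg{v_1\vperp}-v\,\bA_{44}=w\,\Sig\cdot\bE$.
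Altogether
\[
\bA=w\begin{pmatrix}
\bJ/B&-\Sig&\UE+v\,\Sig\\
\Sig^*&0&\Sig\cdot\bE\\
-(\UE+v\,\Sig)^*&-\Sig\cdot\bE&0
\end{pmatrix},
\]
and, since $\partial_v\Sig=\Ucurv$,
\[
\Div_\bZ\bA=\begin{pmatrix}
w\Div_\bx(\bJ/B)-w\,\Ucurv+\UE+v\,\Sig\\
w\Div_\bx\Sig+\Sig\cdot\bE\\
-w\Div_\bx(\UE+v\,\Sig)-w\,\Ucurv\cdot\bE
\end{pmatrix}.
\]
The last two rows are those of $\cV_1$. For the first one, the identity
$\dd_\bx\epar\,\epar=\Curl_\bx\epar\wedge\epar$, valid for unit vector fields,
gives $\Ucurv=\bP\Curl_\bx\epar/B$. Since $\Div_\bx\bJ=\Curl_\bx\epar$,
\[
\Div_\bx(\bJ/B)=\frac{\Curl_\bx\epar}{B}+\Ugrad=\Ucurv+\Urot+\Ugrad .
\]
So $\avg{D\bZ_1}=\cV_1$ as distributions on $\{t>0,\ w>0\}$. Both sides are
continuous, hence they agree everywhere on $\{t\geq0,\ w\geq0\}$.
\end{proof}

\subsection{Elimination of oscillating terms}

In this subsection $(\bx,\bv)$ is a solution to \eqref{eq:xv} such that
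$\|\bv\|\leq1$ on $[0,t]$.

\begin{lemma}\label{l:osc}
Let $g$ be a polynomial in $\bv$ of degree at most $4$, whose coefficients are
$\cO(1)$ in $W^{1,\infty}(\R_+\times\R^3)$. If $\avg{g}=0$, then for
$0\leq s\leq t$
\[
\int_0^s g(\tau,\bx(\tau),\bv(\tau))\,\dd\tau=\cO(\eps\,(1+s)).
\]
\end{lemma}

\begin{proof}
The function
\[
\chi(\tau,\bx,\bv)=\frac{1}{2\pi B(\tau,\bx)}
\int_0^{2\pi}\theta\,g(\tau,\bx,e^{\theta\bJ}\bv)\,\dd\theta
\]
is a polynomial of the same kind, and an integration by parts in $\theta$ gives
$L\chi=g-\avg{g}=g$. Along the solution, the coefficients of $\chi$ are
$C$-Lipschitz in time. Hence $\chi=\cO(1)$ and
$\dd\chi/\dd\tau=g/\eps+\cO(1)$ almost everywhere. Integrate over $[0,s]$.
\end{proof}

From now on $\Zgc(s)$ is short for $\Zgc(s,\bx(s),\bv(s))$, and $\bZ(s)$ denotes
the maximal solution to
\begin{equation}\label{eq:slow}
\frac{\dd\bZ}{\dd s}=\cV(s,\bZ),\qquad \bZ(0)=\Zgc(0).
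\end{equation}

\begin{proposition}\label{p:unit}
There is a constant $C_0\geq1$, of the same type as $C$, such that if
$\|\bv\|\leq1$ on $[0,t]$ and $C_0\,\eps^2e^{C_0t}<1$, then $\bZ$ exists on
$[0,t]$ and $\|\Zgc(t)-\bZ(t)\|\leq C_0\,\eps^2e^{C_0t}$.
\end{proposition}

\begin{proof}
We may assume $\eps\leq1$. Then $\bZ_1=\cO(1)$, and the unit balls centered at
$\bZ_0(s)$ and $\Zgc(s)$ lie in a convex set $\{|v|+|w|\leq C\}$. On this set, by
\eqref{eq:hyp}, $\cV_0(s,\cdot)$ is $\cO(1)$ in $W^{2,\infty}$, while
$\cV_1(s,\cdot)$ and $\cV(s,\cdot)$ are $\cO(1)$ in $W^{1,\infty}$. Moreover
$\wgc\geq\frac12\|\vperp\|^2-C\eps\|\vperp\|\geq-\frac12C^2\eps^2$, so that
$\cV^\eps_+(s,\Zgc)=\cV^\eps(s,\Zgc)+\cO(\eps^2)$. For both choices of $\cV$,
Taylor's formula at $\bZ_0$ and \eqref{eq:exact} therefore give
\[
\frac{\dd\Zgc}{\dd s}=\cV(s,\Zgc)+\eps\,g+\cO(\eps^2),\qquad
g=D\bZ_1-\cV_1(s,\bZ_0)-\dd_\bZ\cV_0(s,\bZ_0)\,\bZ_1 .
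\]
Proposition~\ref{p:drift} and $\avg{\bZ_1}=0$ show that $\avg{g}=0$. Also $g$ is a
polynomial in $\bv$ of degree at most $4$. Its coefficients are polynomials in
$\bE$, $1/B$ and their first derivatives, and in $\epar$ and its first two
derivatives, so they are $\cO(1)$ in $W^{1,\infty}$. By Lemma~\ref{l:osc},
\[
\Zgc(s)=\Zgc(0)+\int_0^s\cV(\tau,\Zgc(\tau))\,\dd\tau+\cO(\eps^2(1+s)).
\]
Set $\delta=\|\Zgc-\bZ\|$. As long as $\delta\leq1$, we deduce
$\delta(s)\leq C\eps^2(1+s)+C\int_0^s\delta$, and Gr\"onwall's lemma gives
$\delta(s)\leq C_0\eps^2e^{C_0s}$ with $C_0=C+1$. This bound is less than $1$ on
$[0,t]$, so by continuity $\bZ$ exists and the bound holds on the whole interval.
\end{proof}

\subsection{Scaling and uniform bounds}

We return to an arbitrary solution to \eqref{eq:xv}, starting from
$(\bx_0,\bv_0)$. We fix $t\geq0$ and set
\[
R=R(t,\bv_0),\qquad \lambda=C_0\,(\eps R)^2\,e^{C_0Rt}.
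\]

\begin{corollary}\label{c:scaling}
If $\lambda<1$, then $\bZ$ exists on $[0,t]$ and
$\|\Zgc(t)-\bZ(t)\|\leq R^2\lambda$.
\end{corollary}

\begin{proof}
The curve $s\mapsto(\bx(s/R),\bv(s/R)/R)$ has speed at most $1$ on $[0,Rt]$. It
solves \eqref{eq:xv} with $(\eps,\bB,\bE)$ replaced by
\[
\big(\eps R,\ \bB(s/R,\bx),\ R^{-2}\bE(s/R,\bx)\big).
\]
Since $R\geq1$, the norms in \eqref{eq:hyp} do not increase. In this change,
$\bv$, $\Ut$ and $\Sig$ are divided by $R$, $\bE$ and $\UE$ are divided by $R^2$,
and $\Ucurv$, $\Urot$, $\Ugrad$ are unchanged. Let
$\Lambda(\by,v,w)=(\by,v/R,w/R^2)$. By \eqref{eq:Z1} and \eqref{eq:V}, the new
guiding-center variables are $\Lambda\Zgc(s/R)$, and the new asymptotic field is
$R^{-1}\Lambda\,\cV(s/R,\Lambda^{-1}\,\cdot\,)$. The new solution to
\eqref{eq:slow} is thus $\Lambda\bZ(s/R)$. Proposition~\ref{p:unit} at time $Rt$
gives $\|\Lambda(\Zgc(t)-\bZ(t))\|\leq\lambda$.
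\end{proof}

When $\lambda\geq1$ a crude bound is enough. This is the only step that
distinguishes $\cV^\eps_+$ from $\cV^\eps$.

\begin{lemma}\label{l:crude}
If $\cV=\cV^\eps_+$, then $\bZ$ is global and
$\|\Zgc(t)-\bZ(t)\|\leq C\,R^2(1+\eps R)^2\,e^{C(1+\eps)t}$.
\end{lemma}

\begin{proof}
Write $\bZ=(\by,v,w)$. The last component of $\cV^\eps_+$ is a multiple of $w_+$,
so either $w$ stays positive or it is a nonpositive constant. In both cases
$(\by,v,w_+)$ is a characteristic of $\cV^\eps$, and $h=1+\frac12v^2+w_+$
satisfies
\[
\frac{\dd h}{\dd s}
=v\,\Epar+\eps\,\big(v\,\Sig\cdot\bE-w_+\Ucurv\cdot\bE-w_+\Div_\bx\UE\big).
\]
Hence $\dd h/\dd s$ and $\dd\by/\dd s$ are $\cO((1+\eps)h)$. It follows that $\bZ$
is global and that $\|\bZ(t)-\bZ(0)\|\leq C\,h(0)\,e^{C(1+\eps)t}$. On $[0,t]$,
\eqref{eq:R} and \eqref{eq:Z1} give $\brho=\cO(R)$, $v_1=\cO(R^2)$ and
$w_1=\cO(R^3)$. Therefore $h(0)\leq CR^2(1+\eps R)^2$ and
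$\|\Zgc(t)-\Zgc(0)\|\leq tR+CR^2(1+\eps R)$. The triangle inequality concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By the definition of $F^\eps$ and $G^\eps$, for any Lipschitz function $\varphi$,
\begin{equation}\label{eq:dual}
\int\varphi\,\dd(F^\eps(t)-G^\eps(t))
=\int_{\R^6}\big[\varphi(\Zgc(t))-\varphi(\bZ(t))\big]\,
f_0(\bx_0,\bv_0)\,\dd\bx_0\,\dd\bv_0,
\end{equation}
where $\varphi(\bZ(t))$ is read as $0$ if $\bZ$ has blown up by time $t$.

Let $\cV=\cV^\eps_+$. If $\lambda<1$ we use Corollary~\ref{c:scaling}. If
$\lambda\geq1$ we use Lemma~\ref{l:crude} and
$(1+\eps R)^2\leq2+2(\eps R)^2\leq4\lambda$. In both cases
\begin{equation}\label{eq:point}
\|\Zgc(t)-\bZ(t)\|\leq C\,R^2\lambda\,e^{C(1+\eps)t}
\leq C\,\eps^2\,e^{Ct(t+\eps)}\,e^{Ct\|\bv_0\|}\,(1+\|\bv_0\|^4).
\end{equation}
The second inequality uses $R\leq(1+\|\bv_0\|)\,e^{t\|\bE\|_{L^\infty}}$ for the
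powers of $R$, the definition of $R$ in the exponent, and $Ct\leq1+C^2t^2$.
Inserting \eqref{eq:point} in \eqref{eq:dual} proves (i).

Let $\cV=\cV^\eps$, and take $C\geq C_0$ in \eqref{eq:bad}. Outside that set,
either $\wgc(0)\geq0$ and $\bZ$ is the same curve as in (i), or $\lambda<1$ and
Corollary~\ref{c:scaling} applies. So \eqref{eq:point} still holds there, which
proves the first claim of (ii). If moreover $\|\varphi\|_{L^\infty}\leq1$, the
bracket in \eqref{eq:dual} is at most $R^2\lambda$ when $\lambda<1$, and at most
$2\leq2R^2\lambda$ otherwise. The second inequality in \eqref{eq:point} then
proves the last claim. \qed

\appendix

\section{Negative energies and large values of the parameter}\label{s:app}

The two examples below explain the form of Theorem~\ref{th:main}. They are not
used in its proof.

\begin{proposition}
Let $\bE=0$, $B=1$ and $\epar(\bx)=(-x_1,0,1)/\sqrt{1+x_1^2}$, so that
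\eqref{eq:hyp} holds. Let $\eps>0$ and $\cV=\cV^\eps$. There is no constant $C$
such that \eqref{eq:FR} holds for all compactly supported $f_0$ and almost all
$t\geq0$.
\end{proposition}

\begin{proof}
Set $\alpha(x_1)=(1+x_1^2)^{-3/2}$. Then $\Div_\bx\epar=-\alpha$, and
$\Curl_\bx\epar=(0,x_1\alpha,0)$ is orthogonal to $\epar$. So
$\Ucurv=\Curl_\bx\epar$ is divergence-free, the other drifts vanish, and
characteristics of $\cV^\eps$ satisfy
\[
\frac{\dd y_1}{\dd t}=-\frac{v\,y_1}{\sqrt{1+y_1^2}},\qquad
\frac{\dd v}{\dd t}=-w\,\alpha(y_1),\qquad
\frac{\dd w}{\dd t}=v\,w\,\alpha(y_1).
\]
Suppose that $v(0)>0>w(0)$. Then $w$ stays negative, $v$ increases, $|y_1|$ does
not increase and $\frac12v^2+w$ is constant. Hence
\[
\frac{\dd v}{\dd t}\geq\alpha(y_1(0))\,\Big(\tfrac12\,(v-v(0))^2+|w(0)|\Big),
\]
and $v$ tends to $+\infty$ at some finite time $T$.

Take $\bx_0=(1,0,0)$ and $\bv_0=\epar(\bx_0)+\sigma\,\Ucurv(\bx_0)$. As
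$\sigma\to0^+$, \eqref{eq:Z1} gives $\vgc(0)\to1$ and
$\wgc(0)/\sigma\to-\eps\|\Ucurv(\bx_0)\|^2<0$. Fix $\sigma$ so small that
$\vgc(0)>0>\wgc(0)$, and let $T$ be the corresponding blow-up time. Since $\vgc$
is bounded on $[0,T]$, for any $M$ there are $t_0<t_1<T$ such that $v-\vgc>M$ on
$[t_0,t_1]$. This persists for nearby initial data. If $f_0$ is a probability
density supported close enough to $(\bx_0,\bv_0)$, then \eqref{eq:dual} with
$\varphi(\bZ)=-v$ shows that the left-hand side of \eqref{eq:FR} is at least $M$
on $[t_0,t_1]$. The right-hand side is bounded independently of $M$.
\end{proof}

This magnetic field is not divergence-free, but neither
\cite[Theorem~2.4]{FR} nor Theorem~\ref{th:main} assumes Gauss' law.

\begin{remark}
For either choice of $\cV$, \eqref{eq:FR} cannot hold uniformly as
$\eps\to\infty$. Take $\bB=(0,0,1)$ and $\bE(\bx)$ smooth, compactly supported and
equal to $(x_2,-x_1,0)$ on $\{\|\bx\|\leq2\}$. For $\bx_0=(0,1,0)$ and
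$\bv_0=(1/\eps,0,0)$ one finds $\bZ(t)=(\mathbf{0},0,e^{2\eps t}/(2\eps^2))$. For
$t$ near $\eps^{-1/5}$ and $f_0$ concentrated near $(\bx_0,\bv_0)$, the left-hand
side of \eqref{eq:FR} grows faster than any power of $\eps$, while the right-hand
side is at most a constant times $\eps^2$.
\end{remark}

\end{document}
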